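\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Rhat}{\widehat{\RR}^n}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

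\title{Solitary waves and non-uniqueness\\ for a class of strongly elliptic variational systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Knops and Stuart, a smooth equilibrium with affine boundary values on a star-shaped domain is affine, provided that the energy is rank-one convex and strictly quasiconvex. We show that strong ellipticity cannot replace the quasiconvexity hypothesis. In every dimension $n\geq2$ we construct a smooth, uniformly strongly elliptic integrand, for maps with at most $4n+4$ components, such that uniqueness fails on every smooth bounded domain. The second solution is a weak local minimizer, and is modeled on a smooth localized solution in the whole space. The latter also yields finite-energy solitary waves for a scale-invariant quasilinear wave system, whose energy can be chosen uniformly convex when $n=2$.
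\end{abstract}

\section{Introduction}

\subsection{Motivation}

This work is concerned with smooth solutions $u:\Omega\subset\RR^n\to\RR^N$ of the system
\begin{equation}\label{EL}
\Div DW(\nabla u)=0,
\end{equation}
which describes the equilibria of a homogeneous medium with stored energy $W:\RR^{N\times n}\to\RR$. The basic structural hypothesis is strong ellipticity in the sense of Legendre and Hadamard: for some $\kappa>0$ and every matrix $G$,
\begin{equation}\label{LH}
D^2W(G)[H,H]\geq\kappa|H|^2\qquad\text{whenever }\operatorname{rank}H\leq1.
\end{equation}
Affine maps always solve~\eqref{EL}, and we ask whether~\eqref{LH} excludes other solutions in the two simplest situations.
\begin{enumerate}
\item Must a smooth solution on a ball be affine if its boundary values are affine?
\item Must a smooth solution on $\RR^n$ vanish if it decays at infinity and has finite energy?
\end{enumerate}

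Both answers are positive if $n=1$ or $N=1$, since $W$ is then convex. They are also positive for quadratic $W$, by Van Hove's argument~\cite{VanHove}. In the nonlinear case, Knops and Stuart~\cite{KnopsStuart} proved uniqueness for the boundary values $u=Fx$ on a star-shaped domain, assuming that $W$ is rank-one convex and strictly quasiconvex at $F$. The second hypothesis means that the affine map is the only global minimizer. Their proof shows that rank-one convexity alone forces the energy of any smooth solution to be at most that of the affine map, and quasiconvexity enters only in the last step. Taheri~\cite{Taheri} extended the result to weaker notions of solution. Grabovsky and Truskinovsky~\cite{GrabovskyTruskinovsky} used the same identities to compare strong local minimizers with global ones when $W$ is not quasiconvex. The situation in the whole space is similar: the scaling argument of Derrick~\cite{Derrick} shows that a localized solution has zero energy, which is impossible if $W$ is strongly quasiconvex at the origin.

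Examples of non-uniqueness have been obtained by giving up one of the other hypotheses. Post and Sivaloganathan~\cite{PostSivaloganathan} consider domains with non-trivial topology. Spadaro~\cite{Spadaro} and the recent preprint~\cite{BallProblem}, which address a problem of Ball~\cite{Ball}, use polyconvex energies and non-affine boundary values. The weak solutions of M\"uller and \v{S}ver\'ak~\cite{MullerSverak} and Sz\'ekelyhidi~\cite{Szekelyhidi} are nowhere $C^1$. As for quasiconvexity, \v{S}ver\'ak~\cite{Sverak} showed that it does not follow from~\eqref{LH}, and Kristensen~\cite{Kristensen} that it is not a local condition. These results provide competitors of lower energy, but they do not provide solutions of~\eqref{EL}. To our knowledge the two questions above have remained undecided.

We answer both in the negative, for every $n\geq2$ and $N\geq4n+4$. Our integrand coincides with $|G|^2$ near the origin, so that~\eqref{EL} is the Laplace system wherever the gradient is small. The localized solution is also the profile of a solitary wave for a hyperbolic system
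\begin{equation}\label{wave}
\partial_t^2u=\Div DW_c(\nabla u),
\end{equation}
although such a system has no intrinsic length, and hence no dispersion to balance the nonlinearity.

\subsection{The minimization problem}

Following a method that goes back to Ne\v{c}as~\cite{Necas} (see also~\cite{SverakYan}), we choose the solution first and the integrand afterwards. We seek a decaying map $v$ and a strongly elliptic function $\Phi\geq0$ which vanishes on the compact set
\[
K\eqdef\nabla v(\RR^n)\cup\{0\}.
\]
Then $v$ minimizes $\int\Phi(\nabla v)$ pointwise, and therefore solves the Euler--Lagrange equation. The closest construction is that of Guerra and Tione~\cite{GuerraTione}. Using an ansatz of Kirchheim and \v{S}ver\'ak, they place a strongly polyconvex well on the range of the gradient of a singular map. For a decaying map this cannot be done, because of the scaling argument recalled above.

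We proceed in two steps. A first group of components of $v$ is chosen so that it solves an overdetermined elliptic system of first order. This defines $\Phi$ near $K$. A second group is then added, whose only role is to confine the polyconvex hull of $K$ to that neighborhood. This allows us to extend $\Phi$ to all matrices while retaining~\eqref{LH}.

On a bounded domain, we minimize
\[
\E(u)\eqdef\int_\Omega W(\nabla u)\dd x
\]
locally, near a small copy of $v$. We add a penalization which fixes the center and the size of the copy and makes the problem convex. We then minimize over these parameters, and show that the penalization vanishes at the minimum. This is a form of the finite-dimensional reduction used for critical semilinear equations~\cite{Rey}, and the center is likewise selected by a function of Robin type.

\subsection{Statement of the results}

\begin{Definition}[Admissible integrands]\label{D.admissible}
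A function $W\in C^\infty(\RR^{N\times n})$ is admissible if
\begin{enumerate}
\item it satisfies~\eqref{LH} for some $\kappa>0$ and all $G\in\RR^{N\times n}$;
\item $D^2W$ is bounded;
\item there exists $\delta_0>0$ such that $W(G)=|G|^2$ for $|G|\leq\delta_0$.
\end{enumerate}
\end{Definition}

\begin{Assumption}[Dimensions]\label{A.dim}
We fix $n\geq2$ and $N\geq3n+3+2\lceil n/2\rceil$. This holds for $(n,N)=(2,11)$, for $(n,N)=(3,16)$, and whenever $N\geq4n+4$.
\end{Assumption}

\begin{Theorem}\label{T.entire}
Under Assumption~\ref{A.dim}, there exist an admissible integrand $W$ and a non-constant solution $v\in C^\infty(\RR^n;\RR^N)$ of~\eqref{EL} such that
\[
|\nabla^kv(x)|\leq C_k(1+|x|)^{1-n-k}\qquad(k\geq0).
\]
In particular, $\nabla v\in L^2(\RR^n)$.
\end{Theorem}

We call $u$ a weak local minimizer if it minimizes $\E$ among the Lipschitz maps which have the same boundary values and lie in some $W^{1,\infty}$ neighborhood of $u$.

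\begin{Theorem}\label{T.domain}
The integrand $W$ of Theorem~\ref{T.entire} and a matrix $J\in\RR^{N\times n}$ can be chosen so that the following holds. For every smooth bounded domain $\Omega\subset\RR^n$ there exists $t_0>0$ such that, for all $t\in(0,t_0)$, the problem
\begin{equation}\label{BVP}
\Div DW(\nabla u)=0\ \text{ in }\Omega,\qquad u(x)=tJx\ \text{ on }\partial\Omega
\end{equation}
has a non-affine solution $u\in C^\infty(\overline\Omega;\RR^N)$. Both $u$ and the affine solution are weak local minimizers, and $\E(u)<\E(tJx)$.
\end{Theorem}

\begin{Corollary}[Solitary waves]\label{C.wave}
Under Assumption~\ref{A.dim}, for every $c\in(0,1)$ there exists $W_c$, with $2W_c$ admissible, such that the following statements hold.
\begin{itemize}
\item System~\eqref{wave} has a smooth non-constant solution $u=U(x-cte_1)$ with $\nabla U\in L^2(\RR^n)$ and $U\to0$ at infinity.
\item The wave is subsonic, in the sense that $W_c(G)-\frac{c^2}2|Ge_1|^2$ satisfies~\eqref{LH}.
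\item If $n=2$ and $c$ is close enough to $1$, then $W_c$ is uniformly convex.
\end{itemize}
\end{Corollary}

\begin{Remark}
We make no claim for smaller $N$. In particular, the case $n=N=3$ of nonlinear elasticity is not covered. Frame-indifferent rank-one convex energies which are not quasiconvex have recently been found in that setting~\cite{ContiDolzmannDondl}, and we do not know whether uniqueness can fail there too.
\end{Remark}

\section{Technical results}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ independent of the parameters under discussion, and $B_r$ for the open ball of radius $r$ centered at the origin. Matrices carry the Euclidean norm and the inner product $G:H$. A function is \emph{elliptic} on a set of matrices if~\eqref{LH} holds there with a uniform constant.

\paragraph{Functional setting}
Let $\dot H^1$ be the space of $\varphi\in H^1_{\rm loc}(\RR^n;\RR^N)$ with $\nabla\varphi\in L^2(\RR^n)$. Every such gradient is an $L^2$ limit of gradients of test functions. We denote by $M(G)$ the vector of all $2\times2$ minors of $G$. Minors are affine along rank-one lines and do not contribute to~\eqref{EL}, and $\int M(\nabla\varphi)\dd x=0$ for $\varphi\in\dot H^1$. Finally, $\Rhat=\RR^n\cup\{\infty\}$ is the one-point compactification, and functions which tend to zero at infinity are given the value $0$ at $\infty$.

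We first recall two standard linear estimates; see~\cite[Chapters 3--5]{GiaquintaMartinazzi}.

\begin{Lemma}[Elliptic estimates]\label{L.elliptic}
Let $A(x)$ be a smooth field of symmetric bilinear forms on $\RR^{N\times n}$. Assume that $A(x)[H,H]\geq\kappa|H|^2$ for $H$ of rank one, and that $A(x)=2\,{\rm Id}$ for $|x|\geq\rho$.
\begin{enumerate}
\item There exist $c,C>0$ such that $\int A[\nabla\varphi,\nabla\varphi]\dd x\geq c\Norm{\nabla\varphi}_{L^2}^2-C\Norm{\varphi}_{L^2(B_{2\rho})}^2$ for all $\varphi\in\dot H^1$.
\item If $\varphi\in H^1(B_{3\rho})$ solves $\Div(A\nabla\varphi)=\Div P$, then
\[
\Norm{\nabla\varphi}_{C^{1/2}(B_{2\rho})}\lesssim\Norm{\nabla\varphi}_{L^2(B_{3\rho})}+\Norm{P}_{C^{1/2}(B_{3\rho})}.
\]
\end{enumerate}
\end{Lemma}

The first item is G\aa rding's inequality. Its lower-order term is local because one member of the partition of unity may be taken equal to $1$ outside $B_{2\rho}$. We also use that weak solutions of $\Div(A\nabla\varphi)=0$ are smooth, as are $C^{1,1/2}$ solutions of~\eqref{EL}.

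For a compact set $K\subset\RR^{N\times n}$, let $\mathcal C_K$ be the convex hull of $\{(G,M(G)):G\in K\}$, and set
\[
\widehat K\eqdef\{G:(G,M(G))\in\mathcal C_K\}.
\]
This compact set contains $K$, and is its polyconvex hull when $n=2$. The next lemma is a smooth variant of extension arguments in~\cite{Sverak,MullerSverak}.

\begin{Lemma}[Extension]\label{L.extension}
Let $F\in C^\infty(\RR^{N\times n})$ be non-negative, and elliptic on a bounded open set $V\supset\widehat K$. Then there exists a smooth function $\Phi\geq0$ which is elliptic on $\RR^{N\times n}$, has bounded second derivatives, and coincides with $F$ near $K$.
\end{Lemma}

\begin{proof}
Let $d$ be the distance to $\mathcal C_K$, which is a convex Lipschitz function. The quantity $d(G,M(G))$ is positive outside $\widehat K$ and tends to infinity with $|G|$. It is therefore bounded from below outside $V$ by some $3d_0>0$. Let $d_\eta$ be a mollification of $d$ with $|d_\eta-d|\leq\eta$, and set
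\[
b(G)\eqdef d_\eta(G,M(G))+\eta|G|^2.
\]
Then $D^2b[H,H]\geq2\eta|H|^2$ for $H$ of rank one. We fix $\eta$ so small that $b<d_0$ on $K$ and $b>2d_0$ outside $V$.

Let $g_1$ be smooth and convex, with $g_1=0$ on $(-\infty,d_0]$ and $g_1'=1$ on $[2d_0,\infty)$. The function $g_1\circ b$ is non-negative and rank-one convex, vanishes near $K$, and is elliptic outside $V$. Choose $r$ with $V\subset\{|G|<r\}$. For $k_1$ large, $F+k_1\,g_1\circ b$ is elliptic on $\{|G|\leq r+2\}$.

Finally, let $\chi\geq0$ be a smooth cut-off function, equal to $1$ for $|G|\leq r+1$ and to $0$ for $|G|\geq r+2$. Let $g_2$ be smooth and convex, with $g_2=0$ on $(-\infty,r^2]$ and $g_2'=1$ on $[(r+1)^2,\infty)$. The function $g_2(|G|^2)$ is convex, and its Hessian is $2\,{\rm Id}$ for $|G|\geq r+1$. Hence
\[
\Phi\eqdef\chi\,(F+k_1\,g_1\circ b)+k_2\,g_2(|G|^2)
\]
has the required properties for $k_2$ large.
\end{proof}

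We say that a probability measure $\mu$ on $\Rhat$ \emph{commutes with the minors} of $\nabla w$ if
\begin{equation}\label{commute}
\int M(\nabla w)\dd\mu=M\Big(\int\nabla w\dd\mu\Big).
\end{equation}
The following lemma is the main ingredient of the construction. In the terminology of Lions~\cite{Lions}, a suitable choice of $w$ excludes dichotomy for such measures, up to a prescribed error.

\begin{Lemma}[Vanishing or concentration]\label{L.concentration}
Let $R>0$, $\delta\in(0,1)$ and $m\geq2+2\lceil n/2\rceil$. There exists $w\in C_c^\infty(\RR^n;\RR^m)$ such that every probability measure $\mu$ on $\Rhat$ which satisfies~\eqref{commute} has one of the following properties.
\begin{itemize}
\item (Vanishing) $\mu(B_R)\leq\delta$.
\item (Concentration) There exists $x_0\in B_R$ such that $\mu(x_0+B_\delta)\geq1-\delta$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $k=\lceil n/2\rceil$. We introduce complex coordinates $\zeta_1=x_1+{\rm i}x_2$, $\zeta_2=x_3+{\rm i}x_4$, and so on, ending with $\zeta_k=x_{n-1}+{\rm i}x_n$. The last two pairs overlap if $n$ is odd. Let $\partial_{\zeta_j},\bar\partial_{\zeta_j}$ be the corresponding Wirtinger derivatives. The components of $w$ will be the real and imaginary parts of $k+1$ complex functions $\phi_0,\dots,\phi_k$, completed by zeros.

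Given $\mu$, we write $\Norm{\cdot}$ for the norm of $L^2(\mu)$ and set
\[
\sigma(g)^2\eqdef\Big\lVert g-\int g\dd\mu\Big\rVert^2=\frac12\iint|g(x)-g(x')|^2\dd\mu(x)\dd\mu(x').
\]
Thus $\sigma$ is a seminorm, $\sigma(g)\leq\Norm{g}$, and $\sigma(\Psi\circ g)\leq{\rm Lip}(\Psi)\,\sigma(g)$. Since $|\partial_{\zeta_j}\phi_l|^2-|\bar\partial_{\zeta_j}\phi_l|^2$ is a minor of $\nabla w$, condition~\eqref{commute} implies
\begin{equation}\label{variances}
\sigma(\partial_{\zeta_j}\phi_l)=\sigma(\bar\partial_{\zeta_j}\phi_l)\qquad\text{for all }j,l.
\end{equation}
We set $\beta=\delta^{1/2}/4$ and $\alpha=\beta/4$, and let $L$ be a large parameter. We assume throughout that $\mu$ satisfies~\eqref{commute} and $\mu(B_R)>\delta$. Implicit constants depend neither on $L$ nor on $\mu$.

\smallskip
\emph{Step 1: a tail estimate.} For $L$ large there is a smooth, compactly supported function $f:[0,\infty)\to[0,\infty)$ with
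\[
f=1\text{ on }[0,R],\qquad f\geq L^{\beta/2}\text{ on }[L,2L],\qquad r|f'(r)|\leq\beta(1+f(r)).
\]
Indeed, the last condition only requires $\log(1+f)$ to be a $\beta$-Lipschitz function of $\log r$. Let $\phi_0=\zeta_1f(r)$, where $r=|x|$. Then
\[
\partial_{\zeta_1}\phi_0=f+\frac{|\zeta_1|^2}{2r}f',\qquad\bar\partial_{\zeta_1}\phi_0=\frac{\zeta_1^2}{2r}f',
\]
and~\eqref{variances} gives
\[
\sigma(f)\leq\Norm{rf'}\leq\beta\big(2+\Norm{f-1}\big).
\]
Since $f=1$ on a set of measure greater than $\delta$, we have $|\int f\dd\mu-1|\leq\delta^{-1/2}\sigma(f)$. Therefore
\[
\Norm{f-1}\leq2\delta^{-1/2}\sigma(f)\leq1+\tfrac12\Norm{f-1}.
\]
It follows that $\Norm f\leq3$, and so
\begin{equation}\label{tail}
\mu(\{L\leq|x|\leq2L\})\leq9L^{-\beta}.
\end{equation}

\emph{Step 2: a variance estimate.} The function $g(\zeta)=|\zeta|^{\alpha-1}\zeta^2$ is of class $C^1$ on $\CC$, and
\[
\partial g=\frac{3+\alpha}2\,p,\qquad\bar\partial g=\frac{\alpha-1}2\,\Psi(p),\qquad\text{where}\quad p(\zeta)=|\zeta|^{\alpha-1}\zeta,\quad\Psi(se^{{\rm i}\vartheta})=se^{3{\rm i}\vartheta}.
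\]
Notice that $\Psi$ is $3$-Lipschitz. Fix $a\in\RR^n$ with $|a|=R+1$, and a smooth cut-off function $\chi$ equal to $1$ on $B_1$ and supported in $B_2$. For $1\leq j\leq k$, let $\phi_j$ be a mollification of $\chi(x/L)\,g(\zeta_j(x-a))$ which changes the gradient by at most $1/L$. Set
\[
\mathfrak p(x)\eqdef\big(p(\zeta_j(x-a))\big)_{1\leq j\leq k},
\]
and define $P:\Rhat\to\CC^k$ by $P=\mathfrak p$ on $\overline{B_{2L}}$ and $P=0$ elsewhere. Then, on $\Rhat$,
\[
\Big|\partial_{\zeta_j}\phi_j-\frac{3+\alpha}2P_j\Big|+\Big|\bar\partial_{\zeta_j}\phi_j-\frac{\alpha-1}2\Psi(P_j)\Big|\lesssim L^{-1}+L^\alpha\mathbf 1_{\{L\leq|x|\leq2L\}}.
\]
By~\eqref{tail}, the right-hand side is $\O(L^{-\beta/4})$ in $L^2(\mu)$. We deduce from~\eqref{variances} that
\[
\frac{3+\alpha}2\,\sigma(P_j)\leq\frac{3(1-\alpha)}2\,\sigma(P_j)+\O(L^{-\beta/4}).
\]
The two coefficients differ by $2\alpha>0$, hence $\sigma(P)\lesssim L^{-\beta/4}$.

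\smallskip
\emph{Step 3: conclusion.} The map $\mathfrak p$ is continuous, injective and proper, and vanishes only at $a$. Thus there exists $\eta>0$ such that, for all $x_0\in\overline{B_R}$ and $x\in\RR^n$,
\[
|\mathfrak p(x_0)|>2\eta\qquad\text{and}\qquad|\mathfrak p(x)-\mathfrak p(x_0)|\leq2\eta\ \Longrightarrow\ |x-x_0|<\delta.
\]
By Chebyshev's inequality we may fix $L$, independently of $\mu$, so that the set $S=\{|P-\int P\dd\mu|\leq\eta\}$ has measure at least $1-\delta$. Since $\mu(B_R)>\delta$, there exists $x_0\in S\cap B_R$. Every $x\in S$ satisfies $|P(x)-\mathfrak p(x_0)|\leq2\eta$. In particular $P(x)\neq0$, so that $P(x)=\mathfrak p(x)$ and $|x-x_0|<\delta$.
\end{proof}

\section{The whole space problem}

\subsection{A special profile}

We begin with the first $3n+1$ components of the solution. Let $\Gamma$ be the fundamental solution of the Laplacian, so that
\[
\nabla\Gamma(x)=c_n\frac{x}{|x|^n},\qquad\nabla^2\Gamma(x)=\frac{c_n}{|x|^n}\Big(I-n\frac{x\otimes x}{|x|^2}\Big),\qquad c_n>0.
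\]
Let $\varrho$ be smooth and radial, positive in $B_1$ and zero outside, with $\int\varrho=1$. Let $\chi\in C_c^\infty(B_4)$ be equal to $1$ on $B_3$. We define $v^0=(y,z)$, with $z=(z',z'')$, by
\begin{equation}\label{profile}
y\eqdef\frac\chi2\Big(x_1^2,\dots,x_n^2,(x_1+\dots+x_n)^2\Big),\qquad z'\eqdef\nabla\Gamma*\varrho,\qquad z''\eqdef\partial_1z'.
\end{equation}
By Newton's theorem, $z=(\nabla\Gamma,\partial_1\nabla\Gamma)$ for $|x|\geq1$. Matrices $G^0\in\RR^{(3n+1)\times n}$ are split accordingly into blocks $G_y$ and $G_z=(G_{z'},G_{z''})$. We set $K_0=\nabla v^0(\Rhat)$.

Let $X(G^0)\in\RR^n$ be the vector of the entries $(G_y)_{ii}$, $1\leq i\leq n$. The map $X$ is linear, and
\begin{equation}\label{X}
X(\nabla v^0(x))=x\qquad(x\in B_3).
\end{equation}

\begin{Lemma}\label{L.embedding}
The map $\nabla z$ is injective on $\Rhat\setminus B_1$, and is an immersion on $\{1<|x|<\infty\}$. The map $\nabla v^0$ is injective on $\Rhat$, and is an immersion on $\RR^n$.
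\end{Lemma}

\begin{proof}
For $x\neq0$, the matrix $\nabla^2\Gamma(x)$ is invertible and determines $x$ up to sign. By homogeneity,
\[
(\partial_\xi\nabla^2\Gamma(x))\,x=-n\nabla^2\Gamma(x)\,\xi\neq0\qquad(\xi\neq0),
\]
where $\partial_\xi=\xi\cdot\nabla$. Hence $\nabla^2\Gamma$ is an immersion. Moreover the odd function $\partial_1\nabla^2\Gamma$ never vanishes, and therefore distinguishes $x$ from $-x$. This proves the first statement. The second follows from~\eqref{X}, and from the fact that $\tr\nabla z'=\varrho$ is positive exactly on $B_1$.
\end{proof}

Since $\Rhat$ is compact, these immersions are embeddings. Smooth compactly supported functions on an embedded submanifold can be extended to the ambient space. Thus there exists a smooth map $Y$, vanishing near $G_z=0$, such that
\[
Y(\nabla z(x))=\nabla y(x)\qquad(|x|\geq2).
\]
We now introduce the quadratic form
\begin{equation}\label{Q}
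Q(G_z)\eqdef\sum_{A\in\{G_{z'},G_{z''}\}}\Big((\tr A)^2+\tfrac12|A-A^T|^2\Big)=|G_z|^2+\N(G_z),
\end{equation}
where the sum runs over the two blocks and $\N(G_z)=\sum_A\big((\tr A)^2-\tr(A^2)\big)$ is a combination of minors. Set
\[
F_{\rm in}(G^0)\eqdef\big|G^0-\nabla v^0(X(G^0))\big|^2,\qquad F_{\rm out}(G^0)\eqdef Q(G_z)+\big|G_y-Y(G_z)\big|^2.
\]
By Lemma~\ref{L.embedding}, there is a smooth function $\theta$ with values in $[0,1]$, equal to $1$ near $\nabla v^0(\overline{B_2})$ and to $0$ near $\nabla v^0(\Rhat\setminus B_3)$. We define
\[
F_0\eqdef\theta F_{\rm in}+(1-\theta)F_{\rm out}\geq0.
\]

\begin{Lemma}\label{L.local}
The function $F_0$ vanishes on $K_0$, and is elliptic on a bounded open neighborhood $V_0$ of $K_0$.
\end{Lemma}

\begin{proof}
The non-negative functions $F_{\rm in}$ and $F_{\rm out}$ vanish at $\nabla v^0(x)$ for $|x|<3$ and for $|x|>2$, respectively, and so do their gradients. Hence $F_0=0$ on $K_0$, and at the point $\nabla v^0(x)$ one has
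\begin{equation}\label{Hess0}
\tfrac12D^2F_0[H,H]=\theta\,\big|H-\partial_{X(H)}\nabla v^0(x)\big|^2+(1-\theta)\Big(Q(H_z)+\big|H_y-DY\,H_z\big|^2\Big).
\end{equation}
Suppose that $H$ has rank at most one and that this expression vanishes.

If $\theta<1$, then $|H_z|^2=Q(H_z)=0$ by~\eqref{Q}, and consequently $H_y=0$.

If $\theta=1$, then $x\in B_3$ and $H=\partial_\xi\nabla v^0(x)$ with $\xi=X(H)$. The rows of $H_y$ are
\[
\xi_1e_1,\ \dots,\ \xi_ne_n,\ (\xi_1+\dots+\xi_n)(e_1+\dots+e_n).
\]
If $\xi$ has at least two non-zero entries, two of the first $n$ rows are independent. If it has exactly one, the corresponding row is independent of the last. Hence $\xi=0$.

In both cases $H=0$, and the result follows from the compactness of $K_0$.
\end{proof}

\subsection{Construction of the integrand; proof of Theorem~\ref{T.entire}}

The map $\nabla v^0$ is bounded, uniformly continuous, and tends to $0\in K_0$ at infinity. We may therefore choose $R$ large and $\delta$ small so that each alternative of Lemma~\ref{L.concentration} implies
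\begin{equation}\label{barycenter}
\int\nabla v^0\dd\mu\in V_0.
\end{equation}
Indeed, this integral is close to $0$ in the first case and to $\nabla v^0(x_0)$ in the second. Let $w$ be given by that lemma, with $m=N-3n-1$; this is permitted by Assumption~\ref{A.dim}. By Lemma~\ref{L.embedding}, there is a smooth compactly supported map $h$, vanishing near $0$, such that $h(\nabla v^0(x))=\nabla w(x)$ for all $x$. For $\epsilon>0$ we set
\[
v\eqdef(v^0,\epsilon w),\qquad K\eqdef\nabla v(\Rhat),\qquad F(G^0,G_w)\eqdef F_0(G^0)+\big|G_w-\epsilon h(G^0)\big|^2,
\]
and $V\eqdef V_0\times\{|G_w|<1\}$. The function $F$ is non-negative and vanishes on $K$.

Let us check the hypotheses of Lemma~\ref{L.extension}. On $V$, and for $H=(H^0,H_w)$ of rank one, Lemma~\ref{L.local} gives
\[
D^2F[H,H]\geq(\kappa-C\epsilon)|H^0|^2+2\big|H_w-\epsilon Dh\,H^0\big|^2,
\]
with $\kappa,C>0$ independent of $\epsilon\in(0,1)$. We fix $\epsilon$ so small that $C\epsilon<\kappa$ and $\epsilon\Norm{\nabla w}_{L^\infty}<1$. Then $F$ is elliptic on $V$.

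Next, let $G\in\widehat K$. By definition, there is a probability measure $\mu$ on $\Rhat$ such that
\[
G=\int\nabla v\dd\mu\qquad\text{and}\qquad M(G)=\int M(\nabla v)\dd\mu.
\]
In particular $\mu$ satisfies~\eqref{commute}, so that $G^0\in V_0$ by~\eqref{barycenter}. Since also $|G_w|<1$, we have shown that $\widehat K\subset V$.

Let $\Phi$ be the extension provided by Lemma~\ref{L.extension}, and define
\begin{equation}\label{def-W}
W(G)\eqdef\Phi(G)-\N(G_z).
\end{equation}
The functions $\theta$, $Y$ and $h$ vanish near the origin, so that $W(G)=|G|^2$ there, by~\eqref{Q}. As $\N$ is a quadratic form which vanishes on rank-one matrices, $W$ is admissible. Since $\Phi\geq0$ vanishes on $K$, we have $D\Phi(\nabla v)=0$, and hence $v$ solves~\eqref{EL}. Finally,
\begin{equation}\label{far}
v=(0,\nabla\Gamma,\partial_1\nabla\Gamma,0)\quad\text{outside a ball,}
\end{equation}
which gives the decay estimates and completes the proof of Theorem~\ref{T.entire}. We record for later use that
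\begin{equation}\label{zero-energy}
\int_{\RR^n}W(\nabla v)\dd x=0.
\end{equation}

\subsection{Traveling waves; proof of Corollary~\ref{C.wave}}

Let $\gamma=\sqrt{1-c^2}$ and $\Lambda=\diag(\gamma,1,\dots,1)$, and set
\[
W_c(G)\eqdef\tfrac12W(G\Lambda)+\tfrac{c^2}2|Ge_1|^2,\qquad U(x)\eqdef v(\Lambda^{-1}x).
\]
Then $2W_c$ is admissible and the second item holds. Since $\nabla U(x)\Lambda=\nabla v(\Lambda^{-1}x)$, Theorem~\ref{T.entire} yields $\Div DW_c(\nabla U)=c^2\partial_1^2U$, which is the first item.

Let now $n=2$, and let $H$ have columns $H_1,H_2$. The matrix $(0,H_2)$ has rank at most one and $D^2W$ is bounded, so that
\[
D^2W_c[H,H]\geq\tfrac\kappa2|H_2|^2-C\gamma|H_1||H_2|+(c^2-C\gamma^2)|H_1|^2.
\]
This form is positive definite when $\gamma$ is small, which proves the third item.

\section{The bounded domain problem}

From now on $W$, $\Phi$ and $v$ are those constructed above, and we set
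\[
Z(G)\eqdef W(G)-|G|^2.
\]
Thus $Z(G)=0$ for $|G|\leq\delta_0$. We fix $\rho\geq4$ such that~\eqref{far} holds and $|\nabla v|<\delta_0/2$ for $|x|\geq\rho$.

\subsection{Non-degeneracy}

Dilations and translations of $v$ generate the functions
\[
\varphi_0\eqdef x\cdot\nabla v-v,\qquad\varphi_l\eqdef\partial_lv\quad(1\leq l\leq n),
\]
which belong to $\dot H^1$. Their gradients are tangent to $K$, and differentiating $D\Phi(\nabla v)=0$ shows that $D^2\Phi(\nabla v)\nabla\varphi_l=0$ for $0\leq l\leq n$.

\begin{Lemma}\label{L.kernel}
If $\varphi\in\dot H^1$ satisfies $D^2\Phi(\nabla v)[\nabla\varphi,\nabla\varphi]=0$ almost everywhere, then $\nabla\varphi$ is a linear combination of $\nabla\varphi_0,\dots,\nabla\varphi_n$.
\end{Lemma}

\begin{proof}
The form $D^2\Phi(\nabla v)$ is non-negative. Hence $D^2\Phi(\nabla v)\nabla\varphi=0$, and $\varphi$ is smooth by elliptic regularity. Write $\varphi=(\varphi^0,\varphi_w)$, $\varphi^0=(\varphi_y,\varphi_z)$ and $\xi=X(\nabla\varphi^0)$. By~\eqref{Hess0} and the definition of $F$,
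\begin{align}
\nabla\varphi^0&=\partial_\xi\nabla v^0&&\text{where }\theta(\nabla v^0)>0,\label{k1}\\
Q(\nabla\varphi_z)=0,\quad\nabla\varphi_y&=DY\,\nabla\varphi_z&&\text{where }\theta(\nabla v^0)<1,\label{k2}\\
\nabla\varphi_w&=\epsilon Dh\,\nabla\varphi^0&&\text{everywhere.}\label{k3}
\end{align}
On $B_2$, relation~\eqref{k1} shows that the vector fields $\xi_ie_i$ and $(\sum_i\xi_i)(\sum_ie_i)$ are gradients. The former give $\partial_j\xi_i=0$ for $j\neq i$, and the latter then gives $\partial_i\xi_i=\partial_j\xi_j$ for all $i,j$. Since $n\geq2$, it follows that $\xi=b_0x+b$ on $B_2$, with constant $b_0\in\RR$ and $b\in\RR^n$. After subtracting $\sum_{l=0}^nb_l\varphi_l$, we may thus assume that $\nabla\varphi^0=0$ on $B_2$.

For $|x|>1$, the blocks of $\partial_\xi\nabla z$ are symmetric and trace-free. By~\eqref{k1} and~\eqref{k2}, we therefore have $Q(\nabla\varphi_z)=0$ on the whole connected set $\{|x|>1\}$. Thus $\varphi_z$ is harmonic there. Its gradient vanishes for $1<|x|<2$, hence for all $|x|>1$.

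Let $|x|>1$. If~\eqref{k2} applies at $x$, then $\nabla\varphi_y(x)=0$. Otherwise~\eqref{k1} applies, and $\xi(x)=0$ because $\nabla z$ is an immersion. Hence $\nabla\varphi^0=0$ everywhere, and we conclude by~\eqref{k3}.
\end{proof}

By~\eqref{X}, the functions $\nabla\varphi_l$ are linearly independent on $B_1$. We choose $T_0,\dots,T_n\in C_c^\infty(B_1;\RR^{N\times n})$ such that $\int T_k:\nabla\varphi_l\dd x=\delta_{kl}$. For a matrix field $G$, we set
\[
\ell(G)\eqdef\Big(\int T_k:G\dd x\Big)_{0\leq k\leq n}\in\RR^{n+1},
\]
and we define
\[
\mathfrak a(\varphi,\psi)\eqdef\int_{\RR^n}D^2W(\nabla v)[\nabla\varphi,\nabla\psi]\dd x+2\,\ell(\nabla\varphi)\cdot\ell(\nabla\psi).
\]

\begin{Lemma}[Coercivity]\label{L.coercive}
There exists $c_0>0$ such that $\mathfrak a(\varphi,\varphi)\geq c_0\Norm{\nabla\varphi}_{L^2}^2$ for all $\varphi\in\dot H^1$.
\end{Lemma}

\begin{proof}
Suppose that $\Norm{\nabla\psi_j}_{L^2}=1$ and $\mathfrak a(\psi_j,\psi_j)\leq1/j$. After subtracting constants and extracting a subsequence, we may assume that each $\psi_j$ has mean zero on $B_{2\rho}$, that $\nabla\psi_j\rightharpoonup\nabla\psi$ in $L^2$, and that $\psi_j\to\psi$ in $L^2(B_{2\rho})$.

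Since minors integrate to zero, $W$ may be replaced by $\Phi$ in the definition of $\mathfrak a$. The integrand is then non-negative, and weak lower semi-continuity gives
\[
D^2\Phi(\nabla v)[\nabla\psi,\nabla\psi]=0\ \text{ a.e.},\qquad\ell(\nabla\psi)=0.
\]
By Lemma~\ref{L.kernel} and the choice of the $T_k$, we obtain $\psi=0$. This contradicts the first item of Lemma~\ref{L.elliptic}.
\end{proof}

\subsection{The penalized problem}

Let $\Omega$ be a smooth bounded domain, and let $J$ be the matrix with $J_{z'}=I$ and all other blocks equal to zero. For $\lambda>0$ and $a\in\Omega$, we set
\[
v_{\lambda,a}(x)\eqdef\lambda\,v\Big(\frac{x-a}\lambda\Big).
\]
We consider sizes of the form
\begin{equation}\label{scaling}
\lambda^n=st,\qquad(s,a)\in\P,
\end{equation}
where $\P$ is a compact subset of $(0,\infty)\times\Omega$, to be chosen later. All estimates below are uniform over $\P$, for $t>0$ sufficiently small.

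Fix $\eta>0$ such that $|D^2W(G)-D^2W(G')|\leq c_0/2$, in operator norm, whenever $G'\in K$ and $|G-G'|\leq\eta$. We introduce the convex set
\[
\U_{\lambda,a}\eqdef\big\{u\in W^{1,\infty}(\Omega;\RR^N)\ :\ u=tJx\text{ on }\partial\Omega,\ \Norm{\nabla u-\nabla v_{\lambda,a}}_{L^\infty(\Omega)}<\eta\big\}
\]
and the penalized functional
\[
\E_{\lambda,a}(u)\eqdef\E(u)+\lambda^n|L_{\lambda,a}(u)|^2,\qquad L_{\lambda,a}(u)\eqdef\ell\big(\nabla u(a+\lambda\,\cdot)-\nabla v\big).
\]
After a change of variables, Lemma~\ref{L.coercive} and the choice of $\eta$ show that $\E_{\lambda,a}$ is strictly convex on $\U_{\lambda,a}$.

Let $q_{\lambda,a}$ be the harmonic function in $\Omega$ with the same boundary values as $v_{\lambda,a}$. Our approximate solution is
\[
u^0_{\lambda,a}\eqdef v_{\lambda,a}+tJx-q_{\lambda,a}.
\]
By~\eqref{far}, on a fixed neighborhood of $\RR^n\setminus\Omega$ we have
\begin{equation}\label{far-scaled}
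v_{\lambda,a}=\big(0,\ \lambda^n\nabla\Gamma(\cdot-a),\ \lambda^{n+1}\partial_1\nabla\Gamma(\cdot-a),\ 0\big),
\end{equation}
and consequently
\begin{equation}\label{est-q}
\Norm{q_{\lambda,a}}_{C^2(\overline\Omega)}\lesssim t.
\end{equation}

\begin{Lemma}[Existence of penalized minimizers]\label{L.penalized}
For $t$ sufficiently small and $(\lambda,a)$ as in~\eqref{scaling}, the functional $\E_{\lambda,a}$ has a minimizer $u_{\lambda,a}$ over $\U_{\lambda,a}$. This minimizer is of class $C^{1,1/2}$ in $\Omega$ and harmonic near $\partial\Omega$, and
\begin{equation}\label{est-u}
\Norm{\nabla u_{\lambda,a}-\nabla v_{\lambda,a}}_{L^\infty(\Omega)}\lesssim t,\qquad\E_{\lambda,a}(u_{\lambda,a})=\E(u^0_{\lambda,a})+\O(t^3).
\end{equation}
\end{Lemma}

\begin{proof}
By convexity, it is enough to find a critical point. We work on the rescaled domain $D=(\Omega-a)/\lambda$, which contains $B_{3\rho}$, and write
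\[
\lambda^{-1}u^0_{\lambda,a}(a+\lambda\,\cdot)=v+q,\qquad\lambda^{-1}u(a+\lambda\,\cdot)=v+q+\varphi,\qquad\varphi\in H^1_0(D).
\]
The function $q$ is harmonic, and $\Norm{\nabla q}_{C^1(\overline D)}\lesssim t$ by~\eqref{est-q}. Recall that $v$ solves~\eqref{EL}. Provided that $|\nabla q+\nabla\varphi|\leq\delta_0/2$ on $D$, the Euler--Lagrange equation of $\E_{\lambda,a}$ therefore reads
\begin{equation}\label{fixed-point}
\mathfrak a(\varphi,\psi)=\int P(\varphi):\nabla\psi\dd x\qquad\text{for all }\psi\in H^1_0(D),
\end{equation}
where
\[
P(\varphi)\eqdef-\mathbf 1_{B_{2\rho}}\Big(DZ(\nabla v+\nabla q+\nabla\varphi)-DZ(\nabla v)-D^2Z(\nabla v)\nabla\varphi\Big)-2\sum_{k=0}^n\ell_k(\nabla q)\,T_k.
\]

We solve~\eqref{fixed-point} in the Banach space of those $\varphi\in H^1_0(D)$ for which
\[
\Norm\varphi_*\eqdef\Norm{\nabla\varphi}_{L^2(D)}+\Norm{\nabla\varphi}_{C^{1/2}(B_{2\rho})}<\infty.
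\]
Let $P\in C^{1/2}$ be a given field supported in $\overline{B_\rho}$. By Lemma~\ref{L.coercive} and the Lax--Milgram theorem, the linear problem $\mathfrak a(\varphi,\psi)=\int P:\nabla\psi$ has a unique solution, with $\Norm{\nabla\varphi}_{L^2}\lesssim\Norm P_{L^2}$. The second item of Lemma~\ref{L.elliptic}, applied with the right-hand side $P-2\sum_k\ell_k(\nabla\varphi)T_k$, then gives $\Norm\varphi_*\lesssim\Norm P_{C^{1/2}}$. The constants do not depend on $D$.

When $t$, $\Norm\varphi_*$ and $\Norm{\varphi'}_*$ are small, $P(\varphi)$ is supported in $\overline{B_\rho}$, and
\begin{align*}
\Norm{P(\varphi)}_{C^{1/2}}&\lesssim t+\Norm\varphi_*^2,\\
\Norm{P(\varphi)-P(\varphi')}_{C^{1/2}}&\lesssim\big(t+\Norm\varphi_*+\Norm{\varphi'}_*\big)\Norm{\varphi-\varphi'}_*.
\end{align*}
The contraction principle thus provides a solution of~\eqref{fixed-point} with $\Norm\varphi_*\lesssim t$.

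This solution is harmonic in $D\setminus\overline{B_\rho}$ and vanishes on $\partial D$. The boundaries $\partial D$ are uniformly smooth as $\lambda\to0$. Interior and boundary gradient estimates on balls of unit radius therefore give $\Norm{\nabla\varphi}_{L^\infty(D)}\lesssim t$. This justifies~\eqref{fixed-point}, and proves the first estimate in~\eqref{est-u}.

Finally, $u_{\lambda,a}$ is a critical point and $D^2W$ is bounded, so that Taylor's formula yields
\[
\big|\E_{\lambda,a}(u^0_{\lambda,a})-\E_{\lambda,a}(u_{\lambda,a})\big|\lesssim\lambda^n\Norm{\nabla\varphi}_{L^2(D)}^2\lesssim t^3.
\]
Since $\lambda^n|L_{\lambda,a}(u^0_{\lambda,a})|^2=\lambda^n|\ell(\nabla q)|^2\lesssim t^3$, the second estimate follows.
\end{proof}

\subsection{Small-scale asymptotics; proof of Theorem~\ref{T.domain}}

For $a\in\Omega$, let $q_a$ be the harmonic function in $\Omega$ with boundary values $\nabla\Gamma(\cdot-a)$, and set
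\[
\R(a)\eqdef\int_\Omega|\nabla q_a|^2\dd x+\int_{\RR^n\setminus\Omega}|\nabla^2\Gamma(x-a)|^2\dd x.
\]
The function $\R$ is continuous and positive. Because of the second integral, it tends to infinity as $a\to\partial\Omega$.

\begin{Lemma}\label{L.expansion}
The function $I_t(s,a)\eqdef\E_{\lambda,a}(u_{\lambda,a})$ is continuous on $\P$, and
\[
I_t(s,a)=\E(tJx)+t^2\big(s^2\R(a)-2ns\big)+o(t^2)\qquad(t\to0),
\]
uniformly over $\P$.
\end{Lemma}

\begin{proof}
Fix $t$ small. If $(\lambda,a)$ and $(\lambda',a')$ are close enough, then $u_{\lambda,a}\in\U_{\lambda',a'}$ and $u_{\lambda',a'}\in\U_{\lambda,a}$, by~\eqref{est-u}. After a change of variables, $L_{\lambda,a}(u)$ depends on $(\lambda,a)$ only through the smooth functions $T_k$. The penalization is therefore continuous in $(\lambda,a)$, uniformly for bounded $\nabla u$. Using each of the two minimizers as a competitor for the other, we obtain the continuity of $I_t$.

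By~\eqref{est-u}, it remains to expand $\E(u^0_{\lambda,a})$. Set
\[
\mathcal D\eqdef\int_\Omega|\nabla q_{\lambda,a}|^2\dd x+\int_{\RR^n\setminus\Omega}|\nabla v_{\lambda,a}|^2\dd x.
\]
By~\eqref{far-scaled}, we have $\mathcal D=\lambda^{2n}\R(a)+\O(\lambda^{2n+2})$. The function $v_{\lambda,a}-q_{\lambda,a}$ vanishes on $\partial\Omega$, so its gradient is orthogonal to the gradients of harmonic functions. Hence
\[
\int_\Omega|\nabla u^0_{\lambda,a}|^2\dd x=\E(tJx)+\int_{\RR^n}|\nabla v_{\lambda,a}|^2\dd x-\mathcal D.
\]
The function $Z(\nabla u^0_{\lambda,a})$ is supported in $a+\overline{B_{\lambda\rho}}$, and~\eqref{est-q} gives
\[
\int_\Omega Z(\nabla u^0_{\lambda,a})\dd x=\int_{\RR^n}Z(\nabla v_{\lambda,a})\dd x+\int_\Omega DZ(\nabla v_{\lambda,a}):(tJ-\nabla q_{\lambda,a})\dd x+\O(\lambda^nt^2).
\]
Adding these identities and using~\eqref{zero-energy}, we find
\begin{equation}\label{expansion}
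\E(u^0_{\lambda,a})=\E(tJx)-\mathcal D+\int_\Omega DZ(\nabla v_{\lambda,a}):(tJ-\nabla q_{\lambda,a})\dd x+\O(t^3).
\end{equation}

To compute the last integral, we use that $v$ and $v_{\lambda,a}$ solve
\begin{equation}\label{EL-Z}
2\Delta v+\Div DZ(\nabla v)=0\qquad\text{in }\RR^n.
\end{equation}
We first test the equation for $v_{\lambda,a}$ against the element of $\dot H^1$ which equals $q_{\lambda,a}$ in $\Omega$ and $v_{\lambda,a}$ outside. By the same orthogonality as above, this yields
\[
\int_\Omega DZ(\nabla v_{\lambda,a}):\nabla q_{\lambda,a}\dd x=-2\mathcal D.
\]
Next, $\Delta z'=\Div(\varrho I)$. By~\eqref{EL-Z}, the compactly supported field $(DZ(\nabla v))_{z'}+2\varrho I$ is divergence-free, and therefore has integral zero. It follows that
\[
\int_\Omega DZ(\nabla v_{\lambda,a}):tJ\dd x=-2nt\lambda^n.
\]
Thus~\eqref{expansion} becomes $\E(u^0_{\lambda,a})=\E(tJx)+\mathcal D-2nt\lambda^n+\O(t^3)$, and the result follows from~\eqref{scaling}.
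\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.domain}]
Consider $I(s,a)\eqdef s^2\R(a)-2ns$ on $(0,\infty)\times\Omega$. This function takes negative values. If $I(s,a)\leq-\tau<0$, then $s\geq\tau/(2n)$ and $s\R(a)\leq2n$, so its negative sublevel sets are compact. Hence $I$ attains its minimum $I_*<0$, and we choose
\[
\P\eqdef\{I\leq I_*/2\}.
\]
By Lemma~\ref{L.expansion}, for $t$ small the function $I_t$ attains its minimum over $\P$ at an interior point $(s,a)$, and $I_t(s,a)<\E(tJx)$. Let $\lambda=(st)^{1/n}$ and $u=u_{\lambda,a}$.

We claim that the penalization vanishes at $u$. For $(s',a')$ close to $(s,a)$ and $\lambda'=(s't)^{1/n}$, we have $u\in\U_{\lambda',a'}$, and therefore
\[
\E_{\lambda',a'}(u)\geq I_t(s',a')\geq I_t(s,a)=\E_{\lambda,a}(u).
\]
Thus, with $u$ fixed, $(\lambda,a)$ is a critical point of $(\lambda',a')\mapsto\lambda'^n|L_{\lambda',a'}(u)|^2$. Write $L=L_{\lambda,a}(u)$ and $G=\nabla u(a+\lambda\,\cdot)$. Differentiating after a change of variables, we find
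\[
\lambda\partial_\lambda L_k=-\int(nT_k+x\cdot\nabla T_k):G\dd x,\qquad\lambda\partial_{a_l}L_k=-\int\partial_lT_k:G\dd x.
\]
If $G$ is replaced by $\nabla v$, these expressions equal $\int T_k:\nabla\varphi_0$ and $\int T_k:\nabla\varphi_l$, respectively. Since $G=\nabla v+\O(t)$ by~\eqref{est-u}, we obtain
\begin{equation}\label{Jacobian}
\lambda\,\partial_{(\lambda,a)}L={\rm Id}+\O(t)\qquad\text{and}\qquad L=\O(t).
\end{equation}
The critical point equations are $2L\cdot\lambda\partial_\lambda L=-n|L|^2$ and $L\cdot\lambda\partial_{a_l}L=0$. They imply $|L|\lesssim|L|^2\lesssim t|L|$, so that $L=0$ for $t$ small, as claimed.

The Euler--Lagrange equation of $\E_{\lambda,a}$ now reduces to~\eqref{BVP}. By Lemma~\ref{L.penalized} and elliptic regularity, $u\in C^\infty(\overline\Omega)$. Moreover $\E(u)=I_t(s,a)<\E(tJx)$, so that $u$ is not affine.

It remains to prove local minimality. For the affine solution, this holds because $W$ is convex near $tJ$. Let $u'$ have the same boundary values as $u$ and be close to $u$ in $W^{1,\infty}$. By~\eqref{Jacobian} and the implicit function theorem, there exists $(\lambda',a')$ close to $(\lambda,a)$ with $L_{\lambda',a'}(u')=0$. Then $u'\in\U_{\lambda',a'}$ and, with $s'=\lambda'^n/t$,
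\[
\E(u')=\E_{\lambda',a'}(u')\geq I_t(s',a')\geq I_t(s,a)=\E(u).\qedhere
\]
\end{proof}

\end{document}
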